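\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[A short proof of the chromatic--cochromatic gap]{A Short Proof of the
Full-Sequence Gap Between the Chromatic and Cochromatic Numbers of a Random
Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C15, 60C05}
\keywords{random graph, chromatic number, cochromatic number, weighted second
moment}

\begin{document}

\begin{abstract}
Petkov recently proved that the chromatic number of $G(n,1/2)$ exceeds its
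cochromatic number by at least $0.063\,n/(\ln n)^3$ with high probability,
answering a question of Erd\H{o}s and Gimbel. We give a short, self-contained
proof of his theorem. It yields the same phase-dependent coefficient, the same
remainder term and summable failure probabilities.

We apply the second-moment method to a weighted count of cocolorings, in which
the class sizes are sampled independently and conditioned on their sum. One
factorial inequality removes all small intersections between two partitions.
The large intersections are then governed by two numbers, and one estimate
covers every possible number of shared classes.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{cocoloring} of a graph $G$ splits its vertices into cliques and
independent sets, and the \emph{cochromatic number} $\zeta(G)$ is the smallest
possible number of parts. Colorings are special cocolorings, so
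$\zeta(G)\le\chi(G)$. For $G_n\sim G(n,1/2)$, \citet{EG} asked whether
$\chi(G_n)-\zeta(G_n)$ tends to infinity with high probability.
\citet{Petkov} showed that it does, at rate at least $n/(\log n)^3$. The
purpose of this paper is to give a simpler proof of his result.

Logarithms are natural unless a base is shown, and $q:=\log2$. The
independence number of $G_n$ is typically close to
\[
 \alpha_0(n):=2\log_2n-2\log_2\log_2n+2\log_2(\e/2)+1
\]
\citep{BE}. The coefficient in the theorem depends on the \emph{phase}
$\delta_n:=\alpha_0(n)-\lfloor\alpha_0(n)\rfloor$. To define it, let
$S_+:=\{-1,0,1,\ldots\}$ and $S_5:=\{2,3,4,5,6\}$. For either set $S$ and for
$T\in(2,5)$, let
\[
 Z_S(\lambda):=\sum_{i\in S}\e^{\lambda i}2^{-i^2/2},
 \qquad
 \F_S(T):=\inf_{\lambda\in\mathbb R}\{\log Z_S(\lambda)-\lambda T\}.
\]
For $0\le\delta\le1$, the number $T_\delta:=1+2/q-\delta$ lies in
$(2.885,3.886)$, and we set
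\[
 A_5(\delta):=q-\F_{S_+}(T_\delta)+\F_{S_5}(T_\delta).
\]

\begin{maintheorem}[Petkov's phase-resolved bound]
The series $Z_S$ converge everywhere, and each infimum above is finite and
has a unique minimizer. On $[0,1]$ the function $A_5$ is continuous, positive
and nonconstant; in particular $c_5:=\frac{q^2}4\min A_5>0$. There is an
absolute constant $C$ such that, as $n\to\infty$ through all integers,
\[
 \PP\left(\chi(G_n)-\zeta(G_n)\ge
 \left[\frac{q^2}4A_5(\delta_n)-C\,\frac{\log\log n}{\log n}\right]
 \frac n{(\log n)^3}\right)\ge1-n^{-2+o(1)}.
\]
For each fixed $c<c_5$, the same probability bound holds for the event
$\chi(G_n)-\zeta(G_n)\ge c\,n/(\log n)^3$.
\end{maintheorem}

This is the main theorem of \citet{Petkov}, with its error sequence and
failure probability made explicit. Corollary~\ref{cor:explicit} recovers his
numerical constant and his almost-sure statement.

\paragraph{Meaning of the coefficient.}
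Let $\alpha:=\lfloor\alpha_0(n)\rfloor$, and say that a class of size
$\alpha-i$ has \emph{deficit} $i$. Consider colorings with deficits in $S$
and mean deficit $T$. Per class, the logarithm of their expected number is
roughly $\F_S(T)$ plus an affine function of $T$ with slope about $\log n$.
Allowing cliques adds $q$. A cocoloring with deficits in $S_5$ can therefore
afford classes that are larger on average by $A_5(\delta_n)/\log n$, which
saves about $A_5(\delta_n)\,n/(\alpha^2\log n)$ classes.

\subsection*{Relation to previous work}

\citet{Bollobas} found the asymptotic value of $\chi(G_n)$. The second-moment
analysis of colorings near the first-moment threshold was developed by
\citet{HeckelDense} and \citet{HP}; the optimization over class sizes is
studied there and by \citet{HR}. The first evidence for a growing gap is due
independently to \citet{HeckelQuestion} and \citet{Steiner}.
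\citet{HeckelDifference} then obtained a gap of $n^{1-\varepsilon}$ for about
$95\%$ of all $n$ and conjectured the order $n/(\log n)^3$. Petkov's is the
only earlier proof for all $n$ that we know of.

Several of our ingredients come from these papers. From
\citet{HeckelDifference} we take the marking of classes as independent or
complete, and the final concentration step, which goes back to \citet{SS} and
\citet{Frieze}. From \citet{Petkov} we take the five class sizes and the
expansion of the class weights. We also use his union bound for prescribed
intersections (his Lemma~6.2), his comparison of large intersections with a
geometric mean of whole shared classes (his Section~8), and the convexity
argument behind his negative rate (his Section~7 and Appendix~D). Weighted
second moments \citep{AP} and independent sizes conditioned on a sum
\citep{AT} are standard devices. Everything we need is proved below, apart
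from textbook results.

\subsection*{Proof strategy}

As in the arguments of Heckel and Petkov, we compare two deterministic class
counts. We define $k_1$ and $k_2$ by explicit formulas and show, for a
constant $\gamma>0$, that
\begin{enumerate}[label=(\Alph*)]
\item $k_1-k_2=\bigl[\frac{q^2}4A_5(\delta_n)
      +O(\log\log n/\log n)\bigr]\,n/(\log n)^3$;
\item $\PP\bigl(\chi(G_n)\le k_1-2\bigr)\le n^{-2+o(1)}$;
\item $\PP\bigl(\zeta(G_n)\ge k_2+2n^{1-\gamma/2}\bigr)
      \le\exp(-2n^{1-\gamma})$.
\end{enumerate}
Section~\ref{sec:coefficient} treats the function $A_5$.
Sections~\ref{sec:counts} and~\ref{sec:chi} prove (A) and (B).
Sections~\ref{sec:second} and~\ref{sec:large} contain the second-moment
estimate, and Section~\ref{sec:final} deduces (C) and the theorem.

\subsection*{The two simplifications}

The first concerns small intersections between the classes of two partitions.
If the large intersections cover $x$ vertices and the small ones cover $y$,
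their joint probability has the denominator $(n)_x(n-x)_y$, which is awkward
when $x$ is close to $n$. We use only
\[
 (n-x)_y\ge y!\ge M^y\e^{-M},\qquad M=n^{4/5}.
\]
At the affordable price $\e^M$, the small intersections can now be summed
independently of each other and of $x$. This replaces the cycle-space count,
the residual configuration model and the two residual regimes in Petkov's
proof.

The second is that we do not fix the number of classes of each size. We sample
the sizes from the distribution that attains $\F_{S_5}$. The weight of a shared
class then becomes a pure exponential in its size, so a family of shared
classes is described by its cardinality and its total size. No integer profile
has to be constructed, and no sum over subprofiles or tables of types arises.
A single inequality, Lemma~\ref{lem:rate}, takes the place of the three ranges
of overlap. Our bound $\exp(n^{1-\gamma})$ on the second moment is weaker than
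Petkov's $\exp\{O(n^{3/4}\log n)\}$, but the theorem is unaffected.

\section*{Notation and conventions}

We write
\[
 L:=\log n,\qquad \eta:=\frac{\log\log n}{\log n},\qquad
 \delta:=\delta_n,\qquad d_s:=s!\,2^{\binom s2},
\]
and $(n)_x:=n!/(n-x)!$. Empty products and $0^0$ equal one. The integer $n$ is
always sufficiently large. All implied constants are absolute, and all $o(1)$
terms are uniform in the phase and in every summation variable. The definition
of $\alpha_0$ gives
\begin{equation}\label{eq:alpha}
 2^{(\alpha-1)/2}=2^{-\delta/2}\frac{\e n}{2\log_2n},\qquad
 2^\alpha\asymp\frac{n^2}{L^2},\qquad
 \alpha=\frac{2L}q\bigl(1+O(\eta)\bigr).
\end{equation}

\section{The phase coefficient}\label{sec:coefficient}

This section proves the deterministic assertions of the main theorem.

\begin{lemma}[Regularity and positivity]\label{lem:coefficient}
For $S\in\{S_+,S_5\}$ and $T\in(2,5)$, the infimum defining $\F_S(T)$ is
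attained at exactly one point $\lambda_S(T)$. At this point, the distribution
$\e^{\lambda i}2^{-i^2/2}/Z_S(\lambda)$ on $S$ has mean $T$. The functions
$\lambda_S$ and $\F_S$ are real analytic, and $A_5$ is continuous, nonconstant
and positive on $[0,1]$.
\end{lemma}

\begin{proof}
The series $Z_S$ converges locally uniformly on $\mathbb C$. For real
$\lambda$, the first two derivatives of $\log Z_S$ are the mean and the
variance of the stated distribution. Thus $(\log Z_S)'$ is analytic, has
positive derivative, and maps $\mathbb R$ onto $(\min S,\sup S)$. Its inverse
$\lambda_S$ is analytic and gives the unique minimizer. Hence $\F_S$ is
analytic, with $\F_S'=-\lambda_S$. As $T\downarrow2$ we have
$\lambda_{S_5}(T)\to-\infty$, while $\lambda_{S_+}(T)$ stays bounded. So
$\F_{S_5}-\F_{S_+}$ is not constant on $(2,5)$, and by analyticity it is not
constant on any subinterval.

It remains to prove positivity. Taking $\lambda=qT$ and applying Poisson
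summation gives
\begin{equation}\label{eq:Fplus}
 \F_{S_+}(T)+\frac q2T^2\le\log\sum_{i\in\mathbb Z}2^{-(i-T)^2/2}
 \le\log\Bigl(\sqrt{2\pi/q}\sum_{m\in\mathbb Z}\e^{-2\pi^2m^2/q}\Bigr)<1.1023.
\end{equation}
If $\rho$ is a distribution on $S_5$ with mean $T$ and entropy
$H(\rho):=-\sum_i\rho_i\log\rho_i$, then Jensen's inequality gives
$\log Z_{S_5}(\lambda)\ge H(\rho)+\lambda T-\frac q2\sum_ii^2\rho_i$. Therefore
\begin{equation}\label{eq:Ffive}
 \F_{S_5}(T)+\frac q2T^2\ge H(\rho)-\frac q2\operatorname{Var}(\rho).
\end{equation}
Write $T_\delta-\frac12=j+v$ with $j\in\{2,3\}$ and $0\le v<1$. Let $\rho$ be
the law of $j$ plus two independent Bernoulli variables with means $\frac12$
and $v$. Its atoms are at most $\frac12$, so $H(\rho)\ge q$, and its variance
is at most $\frac12$. Hence $A_5(\delta)>\frac74q-1.1023>0$.
\end{proof}

In particular, $\lambda_S$ and $\F_S$ are bounded and Lipschitz on
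$[2.8,3.9]$.

\section{Class weights and the two class counts}\label{sec:counts}

Each class of size $s$ contributes essentially the factor
\[
 w_s:=\frac{\alpha\,(n/\e)^{s-1}}{d_s}
\]
to the expected number of unordered colorings. Define $\beta$ and $\tau$ by
$\e^\beta=\e\alpha2^{\alpha-1/2}/n$ and $w_\alpha=\e^{-\beta\tau}$.

\begin{lemma}[Gaussian form of the weights]\label{lem:weights}
We have $\e^\beta\asymp n/L$ and $\tau=T_\delta+O(\eta)$. For integers
$-1\le i<\alpha$,
\begin{equation}\label{eq:weights}
 w_{\alpha-i}\le\e^{\beta(i-\tau)}2^{-i^2/2},
\end{equation}
and for $i\in S_5$ the ratio of the two sides is $1+O(1/L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:alpha}, $\e^\beta\asymp n/L$, so $\beta=L(1+O(\eta))$. Stirling's
formula and \eqref{eq:alpha} give
\begin{equation}\label{eq:center}
 \frac{n^\alpha}{d_\alpha}
 \asymp L^{-1/2}\Bigl(\frac{\e n}{\alpha2^{(\alpha-1)/2}}\Bigr)^\alpha
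 =L^{-1/2}\Bigl(2^{\delta/2}\,\frac{2\log_2n}\alpha\Bigr)^\alpha
 =n^{\delta+O(\eta)}.
\end{equation}
Thus $w_\alpha=\alpha\e^{1-\alpha}n^{-1}\cdot n^\alpha/d_\alpha
=n^{-T_\delta+O(\eta)}$, which is the estimate for $\tau$. The remaining
assertions follow from the identity
\[
 \frac{w_{\alpha-i}}{w_\alpha}
 =\frac{\alpha!}{(\alpha-i)!\,\alpha^i}\,\e^{\beta i}2^{-i^2/2},
\]
whose first factor on the right is at most one, and is $1+O(1/L)$ for
$i\in S_5$.
\end{proof}

Put $f_1:=\F_{S_+}(\tau)+\eta$ and $f_2:=\F_{S_5}(\tau)+q-\eta$. For $j=1,2$,
define the class count and its mean deficit by
\[
 k_j:=\left\lceil\frac n{\alpha-\tau+f_j/\beta}\right\rceil,
 \qquad
 \tau_j:=\alpha-\frac n{k_j}=\tau-\frac{f_j}\beta+O\Bigl(\frac{L^2}n\Bigr).
\]
Then $k_j\asymp n/L$, the numbers $\tau,\tau_1,\tau_2$ lie in $[2.8,3.9]$, and
$\tau_j-\tau=O(1/L)$. Since $\F_S$ is Lipschitz,
\begin{align}
 \beta(\tau_1-\tau)+\F_{S_+}(\tau_1)&=-\eta+O(1/L),\label{eq:below}\\
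 \beta(\tau_2-\tau)+\F_{S_5}(\tau_2)+q&=\eta+O(1/L).\label{eq:above}
\end{align}
Note that $1/L=o(\eta)$. Also $f_2-f_1=A_5(\delta)+O(\eta)$, so
\[
 k_1-k_2=\frac{n(f_2-f_1)}{\beta\,(\alpha+O(1))^2}+O(1)
 =\left[\frac{q^2}4A_5(\delta)+O(\eta)\right]\frac n{L^3}.
\]
This proves (A).

\section{A lower bound for the chromatic number}\label{sec:chi}

Estimate (B) is a first-moment calculation.

\begin{proposition}[Excluding colorings]\label{prop:chi}
$\PP(\chi(G_n)\le k_1-2)\le n^{-2+o(1)}$.
\end{proposition}

\begin{proof}
Write $k=k_1$. Let $N$ count the unordered partitions of $G_n$ into exactly $k$
nonempty independent sets of size at most $\alpha+1$. Summing over all lists
$(s_1,\ldots,s_k)$ of such sizes with total $n$, we obtain
\[
 \EE N=\frac{n!}{k!}\sum\prod_a\frac1{d_{s_a}}
 =\frac{n!\,(\e/n)^{n-k}}{k!\,\alpha^k}\sum\prod_aw_{s_a}
 \le O(\sqrt n)\sum\prod_aw_{s_a},
\]
because $k!\ge(k/\e)^k$ and $\alpha k\ge n$. In each list the deficits add up
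to $k\tau_1$. So \eqref{eq:weights} gives, for every $\lambda$,
\[
 \sum\prod_aw_{s_a}
 \le\e^{k\beta(\tau_1-\tau)}\e^{-\lambda k\tau_1}Z_{S_+}(\lambda)^k.
\]
Take $\lambda=\lambda_{S_+}(\tau_1)$. By \eqref{eq:below},
$\EE N\le\e^{-k\eta/2}$.

By \eqref{eq:alpha} and \eqref{eq:center}, the expected number $\mu$ of
independent sets of size $\alpha+2$ satisfies
\[
 \mu\le\frac{n^{\alpha+2}}{d_{\alpha+2}}
 \le\frac{n^\alpha}{d_\alpha}\Bigl(\frac n{2^\alpha}\Bigr)^2\le n^{-1+o(1)}.
\]
Two disjoint such sets exist with probability at most $\mu^2$. Suppose that
they do not exist and that $\chi(G_n)\le k-2$. An optimal coloring then has at
most one class larger than $\alpha+1$, and this class has at most $2\alpha+3$
vertices. Cut it into three nearly equal pieces, and keep splitting classes
until there are exactly $k$. This shows that $N\ge1$. Hence
$\PP(\chi(G_n)\le k-2)\le\mu^2+\EE N$.
\end{proof}

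\section{Second moment of a weighted cocoloring count}\label{sec:second}

From now on, let $k:=k_2$, $T:=\tau_2$ and $\bar s:=n/k=\alpha-T$. Put
\[
 \lambda:=\lambda_{S_5}(T),\qquad z:=\e^{\beta-\lambda},\qquad
 K:=(k!)^{1/k},\qquad M:=n^{4/5}.
\]
Since $\lambda=O(1)$, we have $z\asymp n/L$, and so $1\le z\le n$.

\subsection{Random class sizes}

The \emph{allowed sizes} are $\alpha-6,\ldots,\alpha-2$. Give them the
probabilities
\[
 p_{\alpha-i}:=2^{-i^2/2}\exp\{\lambda(i-T)-\F_{S_5}(T)\}\qquad(i\in S_5).
\]
By Lemma~\ref{lem:coefficient}, $p$ is a distribution with mean $\bar s$, and
its five atoms are bounded away from zero. We have $\e\alpha K/n=1+O(1/L)$ by
Stirling's formula. For $s=\alpha-i$ we have $s-\bar s=T-i$, so
Lemma~\ref{lem:weights} and \eqref{eq:above} give, for every allowed size $s$,
\begin{equation}\label{eq:key}
 \frac K2\,p_sd_s\Bigl(\frac\e n\Bigr)^s
 =\frac{\e\alpha K}n\cdot\frac{p_s}{2w_s}
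 =\e^{-\eta+O(1/L)}z^{s-\bar s}\le z^{s-\bar s}.
\end{equation}

Let $\Omega$ be the event that $k$ independent samples from $p$ have sum $n$.
We need only the crude bound
\begin{equation}\label{eq:Omega}
 \PP(\Omega)\ge\e^{-M/2}.
\end{equation}
To see this, put $m=\lceil k^{2/3}\rceil$. By Chebyshev's inequality, with
probability at least $\frac12$ the first $k-m$ samples fall short of $n$ by
$m\bar s+O(\sqrt k)$. This integer lies between $m(\alpha-6)$ and
$m(\alpha-2)$, so it is a sum of $m$ allowed sizes. The last $m$ samples take
these values with probability $\e^{-O(m)}$, and $m=o(M)$.

Now construct a random marked partition $\pi=(V_1,\ldots,V_k)$ of the vertex
set. Sample its class sizes independently from $p$, conditioned on $\Omega$.
Choose a uniform ordered partition with these sizes, and mark each class
``independent'' or ``complete'' by an independent fair coin. Let $\nu$ be the
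law of $\pi$. Let $B_\pi$ be the event that every class of $\pi$ is, in $G_n$,
as its mark demands. Our weighted count is
\[
 X:=\sum_\pi\nu(\pi)\,\frac{\mathbf 1_{B_\pi}}{\PP(B_\pi)}.
\]
Then $\EE X=1$, and $X>0$ implies $\zeta(G_n)\le k$.

\subsection{Removing the small overlap cells}

Call a list $(s_1,\ldots,s_t)$ \emph{extendable} if it is an initial segment
of a list of $k$ allowed sizes with sum $n$. For $0\le t\le k$, define
\begin{equation}\label{eq:Sigma}
 \Sigma_t:=\sum\frac1{(n)_x}\prod_{j=1}^t\frac K2\,p_{s_j}p_{s'_j}
 \binom{s_j}{r_j}\binom{s'_j}{r_j}d_{r_j},
 \qquad x:=\sum_{j=1}^tr_j.
\end{equation}
Here the sum is over two extendable lists $(s_j)$, $(s'_j)$ of length $t$ and
over integers $r_j$ with $3\alpha/4<r_j\le\min\{s_j,s'_j\}$.

\begin{lemma}[Reduction to large cells]\label{lem:small}
$\displaystyle\EE X^2\le\e^{3M}\sum_{t=0}^k\binom kt^2\Sigma_t$.
\end{lemma}

\begin{proof}
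Let $\pi=(V_a)$ and $\pi'=(V'_b)$ be independent with law $\nu$. The
\emph{cell} $(a,b)$ has size $r_{ab}:=|V_a\cap V'_b|$. It is \emph{small} if
$2\le r_{ab}\le3\alpha/4$ and \emph{large} if $r_{ab}>3\alpha/4$. No class can
contain two large cells, so the large cells form a matching between the
classes of $\pi$ and those of $\pi'$. Let $t$ be their number.

The ratio $\PP(B_\pi\cap B_{\pi'})/(\PP(B_\pi)\PP(B_{\pi'}))$ is either zero
or $\prod_{a,b}2^{\binom{r_{ab}}2}$. It is zero unless the two marks agree at
every large cell, which has probability $2^{-t}$ given the classes. Thus
\begin{equation}\label{eq:overlap}
 \EE X^2\le\EE_{\pi,\pi'}\Bigl[2^{-t}\prod_{a,b}2^{\binom{r_{ab}}2}\Bigr].
\end{equation}

Condition on $\pi$ and on the class sizes of $\pi'$. Generate $\pi'$ by a
uniform bijection from the vertices to $n$ slots, of which $|V'_b|$ belong to
class $b$. Prescribe the locations and sizes of all large and small cells,
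with total sizes $x$ and $y$, respectively; we may assume that $x+y\le n$. For
this prescription to occur, each prescribed cell $(a,b)$ needs $r_{ab}$
vertices of $V_a$ to be sent to slots of class $b$. Any fixed assignment of
$x+y$ distinct vertices to distinct slots has probability $1/(n)_{x+y}$. So
the prescription has probability at most
\begin{equation}\label{eq:union}
 \frac1{(n)_{x+y}}\prod_{(a,b):\,r_{ab}\ge2}
 \binom{|V_a|}{r_{ab}}\binom{|V'_b|}{r_{ab}}r_{ab}!\,.
\end{equation}
Since $\e^M\ge M^y/y!$, the denominator satisfies
\[
 (n)_{x+y}=(n)_x(n-x)_y\ge(n)_x\,y!\ge(n)_xM^y\e^{-M}.
\]

Insert these bounds into \eqref{eq:overlap}. A small cell of size $r$ then
carries a factor at most $(\alpha^22^{r/2}/M)^r$. The logarithm of this
expression is convex in $r\in[2,3\alpha/4]$. By \eqref{eq:alpha}, the
expression is $n^{-8/5+o(1)}$ at the left endpoint, and it takes the smaller
value $(n^{-1/20+o(1)})^{3\alpha/4}$ at the right endpoint. Letting each of
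the $k^2$ cells be small or not, without any restriction, we find that the
small cells and the factor $\e^M$ contribute at most
\[
 \e^M\bigl(1+\alpha n^{-8/5+o(1)}\bigr)^{k^2}
 \le\exp\bigl(M+n^{2/5+o(1)}\bigr)\le\e^{2M}.
\]

What remains of \eqref{eq:overlap} and \eqref{eq:union} is $1/(n)_x$, times a
factor $\frac12\binom sr\binom{s'}rd_r$ for each large cell of size $r$
between classes of sizes $s$ and $s'$. There are
$\binom kt^2t!\le\binom kt^2K^t$ ways to locate $t$ large cells. Fix one, list
its cells in order of $a$, and average over the class sizes. The sizes $(s_j)$
and $(s'_j)$ of the classes involved form extendable lists. By
\eqref{eq:Omega}, each pair of lists has probability at most
$\e^M\prod_jp_{s_j}p_{s'_j}$. Multiplying these factors gives the lemma.
\end{proof}

\section{Large overlap cells and the second-moment bound}\label{sec:large}

We shall bound each term of $\Sigma_t$ using only $t$ and
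\[
 u:=\frac12\sum_{j=1}^t(s_j+s'_j)\le n.
\]
The next lemma is the inequality needed for this. It uses that the allowed
sizes differ by at most four and that $T\le3.9<4$.

\begin{lemma}[One rate for all overlaps]\label{lem:rate}
There is an absolute constant $\kappa>0$ such that, for $0\le t\le k$ and any
two extendable lists of length $t$,
\[
 z^{u-t\bar s}\Bigl(1-\frac un\Bigr)^{n-u}\le n^{-\kappa t(k-t)/k}.
\]
\end{lemma}

\begin{proof}
Both sides equal one if $t=0$ or $t=k$. Otherwise put
\[
 R:=1-\frac tk,\qquad D:=u-t\bar s,\qquad
 J:=kR\log_2\frac1R\ge kR(1-R)=\frac{t(k-t)}k.
\]
Any list of $k$ allowed sizes with sum $n$ satisfies
$\sum_{a\le t}s_a-t\bar s=\frac1k\sum_{a\le t<b}(s_a-s_b)$. Also
$|s_a-s_b|\le4$ and $s_a-\bar s\le T-2\le1.9$. Averaging over the two lists
gives
\begin{equation}\label{eq:D}
 |D|\le4kR(1-R),\qquad D\le1.9\,k(1-R).
\end{equation}

Let $g(v):=\log_2(1/v)/(1-v)$. The functions $-\log v$ and $v\log v$ are
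strictly convex and vanish at $1$. Hence $g(v)$ strictly decreases on $(0,1)$,
and $vg(v)$ increases. With $R_0:=1.9/4<\frac12$, it follows that
$Rg(R)\ge g(R_0)\min\{R,R_0\}$ and $g(R_0)>g(\frac12)=2$. Define $\kappa>0$ by
$2-2\kappa=4/g(R_0)$. Then \eqref{eq:D} gives
\[
 D\le4k(1-R)\min\{R,R_0\}\le(2-2\kappa)J,
\]
and so $z^D\le n^{(2-2\kappa)J}$, because $1\le z\le n$.

The first bound in \eqref{eq:D} also gives
\[
 1-\frac un=R-\frac Dn=R\Bigl(1+O\Bigl(\frac{1-R}L\Bigr)\Bigr).
\]
Since $|\log R|\ge1-R$ and $n=(2/q+o(1))kL$, we obtain, uniformly in $t$,
\[
 (n-u)\log\Bigl(1-\frac un\Bigr)=(1+o(1))\,nR\log R=-(2+o(1))JL.
\]
The left side of the lemma is therefore at most
$n^{-(2\kappa-o(1))J}\le n^{-\kappa J}$.
\end{proof}

\begin{proposition}[Second-moment bound]\label{prop:second}
There is an absolute constant $\gamma>0$ such that
$\EE X^2\le\exp(n^{1-\gamma})$.
\end{proposition}

\begin{proof}
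Fix a term of \eqref{eq:Sigma}, and put $h_j:=s_j+s'_j-2r_j\ge0$, so that
$u-x=\frac12\sum_jh_j$. We have
\[
 \log(n)_x\ge\int_{n-x}^n\log v\,dv\ge\int_{n-u}^n\log v\,dv-(u-x)L.
\]
Evaluating the last integral gives
\[
 \frac1{(n)_x}\le\Bigl(1-\frac un\Bigr)^{n-u}
 \prod_{j=1}^t\Bigl(\frac\e n\Bigr)^{(s_j+s'_j)/2}n^{h_j/2}.
\]
Consider one index $j$, and drop it from the notation. From
$\binom sr\le\alpha^{s-r}$ and $d_s\ge2^{r(s-r)}d_r$, and the same bounds for
$s'$, we get
\[
 n^{h/2}\binom sr\binom{s'}rd_r\le\theta^h\sqrt{d_sd_{s'}},
 \qquad\theta:=\alpha\sqrt n\,2^{-3\alpha/8}=n^{-1/4+o(1)}.
\]
The geometric mean of \eqref{eq:key} for $s$ and for $s'$ shows that
\[
 \frac K2\,p_sp_{s'}\sqrt{d_sd_{s'}}\Bigl(\frac\e n\Bigr)^{(s+s')/2}
 \le\sqrt{p_sp_{s'}}\;z^{(s+s')/2-\bar s}.
\]
By the last three displays and Lemma~\ref{lem:rate}, our term is at most
\[
 z^{u-t\bar s}\Bigl(1-\frac un\Bigr)^{n-u}
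 \prod_{j=1}^t\sqrt{p_{s_j}p_{s'_j}}\;\theta^{h_j}
 \le n^{-\kappa t(k-t)/k}\prod_{j=1}^t\sqrt{p_{s_j}p_{s'_j}}\;\theta^{h_j}.
\]

We now drop extendability and sum over each triple $(s_j,s'_j,r_j)$
separately. The triples with $h=0$ have $s=s'=r$ and contribute
$\sum_sp_s=1$. The others contribute $O(\theta)$, since there are $25$ pairs
$(s,s')$ and the sum over $r$ is geometric. As $k\theta=o(M)$,
\[
 \Sigma_t\le(1+O(\theta))^k\,n^{-\kappa t(k-t)/k}
 \le\e^Mn^{-\kappa t(k-t)/k}.
\]
This bound is symmetric under $t\mapsto k-t$, and $t(k-t)/k\ge t/2$ for
$t\le k/2$. Lemma~\ref{lem:small} therefore gives
\[
 \EE X^2\le2\e^{4M}\sum_{t\le k/2}\binom kt^2n^{-\kappa t/2}
 \le2\e^{4M}\bigl(1+n^{-\kappa/4}\bigr)^{2k}.
\]
Since $k=o(n)$, the proposition holds with $\gamma:=\min\{1/6,\kappa/4\}$.
\end{proof}

\section{Amplification and the phase-resolved gap}\label{sec:final}

We use the bounded-differences inequality \citep[Theorem~3.1]{McDiarmid} in
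the following form. Let $Y$ depend on $n$ independent variables, no one of
which can alter it by more than one. Then, for $a>0$, each of
$\PP(Y\ge\EE Y+a)$ and $\PP(Y\le\EE Y-a)$ is at most $\exp(-2a^2/n)$.

\begin{proof}[Proof of the main theorem]
The assertions about $Z_S$, $\F_S$ and $A_5$ were proved in
Section~\ref{sec:coefficient}, and we have established (A) and (B). By the
Cauchy--Schwarz inequality and Proposition~\ref{prop:second},
\begin{equation}\label{eq:seed}
 \PP\bigl(\zeta(G_n)\le k_2\bigr)\ge\PP(X>0)\ge\frac{(\EE X)^2}{\EE X^2}
 \ge\exp(-n^{1-\gamma}).
\end{equation}
Group the edge indicators by their larger endpoint. For any graph $G$ and
vertex $v$ we have $\zeta(G-v)\le\zeta(G)\le\zeta(G-v)+1$, so one group can
alter $\zeta(G_n)$ by at most one. With $a:=n^{1-\gamma/2}$, both tail bounds
equal $\exp(-2n^{1-\gamma})$. The lower tail and \eqref{eq:seed} force
$\EE\zeta(G_n)<k_2+a$, and the upper tail then gives (C).

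By (A)--(C), outside an event of probability at most $n^{-2+o(1)}$,
\[
 \chi(G_n)-\zeta(G_n)\ge k_1-k_2-2-2n^{1-\gamma/2}
 \ge\left[\frac{q^2}4A_5(\delta_n)-C\eta\right]\frac n{L^3}
\]
for an absolute constant $C$. The bracket is at least $c_5-C\eta$, which
eventually exceeds any fixed $c<c_5$.
\end{proof}

\begin{corollary}[Explicit constant and almost-sure gap]\label{cor:explicit}
We have $c_5>\frac{q^2}4\log(1.69)>0.063$. Under any coupling of the graphs
$G_n$, each of the gap bounds in the main theorem almost surely holds for all
sufficiently large $n$.
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:numerical}. The second follows from the
Borel--Cantelli lemma, since the failure probabilities are summable.
\end{proof}

\appendix

\section{A numerical bound for the phase coefficient}

This appendix is used only in Corollary~\ref{cor:explicit}. The bound is
Lemma~5.4 of \citet{Petkov}. We follow him in interpolating by concavity, but
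we obtain the values to be interpolated from \eqref{eq:Ffive}.

\begin{lemma}[Explicit phase gain]\label{lem:numerical}
$A_5(\delta)>\log(1.69)$ for $0\le\delta\le1$.
\end{lemma}

\begin{proof}
Let $f(T):=\F_{S_5}(T)+\frac q2T^2$. Apply \eqref{eq:Ffive}, with
$q/2<0.34658$, to three distributions:
\[
\begin{array}{c|c|c|c|c}
 (\rho_2,\ldots,\rho_6)&T&\operatorname{Var}(\rho)&H(\rho)>&f(T)>\\ \hline
 (0.395,\,0.378,\,0.179,\,0.043,\,0.005)&2.885&0.777775&1.2043&0.934\\
 (0.2,\,0.4,\,0.3,\,0.1,\,0)&3.3&0.81&1.2798&0.999\\
 (0.1,\,0.2,\,0.4,\,0.2,\,0.1)&4&1.2&1.4708&1.054
\end{array}
\]
As an infimum of affine functions, $\F_{S_5}$ is concave. Hence, for
$0\le v\le1$,
\[
 f\bigl((1-v)a+vb\bigr)\ge(1-v)f(a)+vf(b)-\frac q2v(1-v)(b-a)^2.
\]
For $[a,b]=[2.885,3.3]$, the right side is at least
$0.934+v(0.065-0.060)\ge0.934$. For $[a,b]=[3.3,4]$, it is at least
$0.999-0.043>0.934$. These intervals contain every $T_\delta$, so
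\eqref{eq:Fplus} gives
\[
 A_5(\delta)>q-1.1023+0.934>0.5248>\log(1.69).\qedhere
\]
\end{proof}

\end{document}
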